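\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\TT{\mathbb T}
\newcommand\Sg{\mathbb S}
\newcommand\OO{\mathcal O}
\newcommand\RR{\mathcal R}
\newcommand\FF{\mathcal F}
\newcommand\g{\mathfrak g}
\newcommand\m{\mathfrak m}
\newcommand\p{\mathfrak p}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\wt{\operatorname{wt}}

\begin{document}

\title{Presentations of quantized function algebras for every value of $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etingof and Neshveyev found a presentation of the quantized function algebra of the automorphism group of a simple Lie algebra, valid outside an unspecified finite set of values of $q$. We determine this set. It is $\{\pm\sqrt{-1}\}$ in types $B_n$ ($n\ge2$), $C_{2n}$ and $G_2$, and it is empty in all other types. In particular, we prove their conjecture that the presentation holds whenever $q$ is not a root of unity.
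\end{abstract}

\maketitle

\section{Introduction}

The automorphism group of a simple complex Lie algebra $\g$ is cut out of $GL(\g)$ by one tensor equation, which expresses invariance of the bracket. Write $\Aut(\g)=G\rtimes\Gamma$, where $G$ is the adjoint group and $\Gamma$ is the group of diagram automorphisms. Under quantization $\g$ becomes the Weyl module $V$ whose highest weight is the highest root. This module carries an $R$-matrix $R\in\End(V\otimes V)$ and a quantum Lie bracket $L\colon V\otimes V\to V$. Let $H$ be the algebra generated by the entries of a matrix $T$ and of its inverse, subject to
\begin{equation}\label{eq:rel}
RT_1T_2=T_2T_1R,\qquad LT_1T_2=TL.
\end{equation}
Sending $T$ to the matrix of coefficients of $V$ gives a homomorphism $\psi\colon H\to\OO_q(G\rtimes\Gamma)$. When $\psi$ is bijective, we get a presentation similar to those of Faddeev, Reshetikhin and Takhtadzhyan~\cite{FRT} for the classical groups, but uniform in $\g$.

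Etingof and Neshveyev proved that $\psi$ is bijective over $\Q(q)$ and for all but finitely many $q\in\C^\times$ \cite[Theorems 3.8 and 4.1]{EN}. They deform a unitarity argument at $q=1$ (see also~\cite{MST}) and then use generic freeness, which does not locate the excluded values. They conjectured, after the statement of their Theorem~4.1, that only roots of unity have to be excluded. There are more recent results on generators of quantized function algebras~\cite{OQY,De}, but we know of no further progress on the relations~\eqref{eq:rel}.

We prove the conjecture and also settle the question at every root of unity: \emph{$\psi$ is an isomorphism for every $q\in\C^\times$, except exactly when $q^2=-1$ and $\g$ has type $B_n$ $(n\ge2)$, $C_n$ with $n$ even, or $G_2$.} Consequently the presentation holds over $\Q[q,q^{-1}]$, with $q^2+1$ inverted in the listed types. Apart from a few roots of unity of order at most $6$, the proof also works in positive characteristic.

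We keep $q$ fixed and compare the two quantum groups as one would compare two algebraic groups, first infinitesimally and then component by component. The main tool is a fixed point statement for Hopf--Galois extensions of $\OO_q(G)$. It shows that an extra component, or an extra tangent direction of suitable weight, can be detected by a matrix with scalar entries. The problem then becomes linear algebra in $V$.

The fixed point statement rests on recovering the fiber functor from tensor products of lowest and highest weight modules. This idea goes back to Lusztig~\cite{L1} and Kazhdan--Lusztig~\cite{KL}; see also Joseph~\cite[Chapter~9]{Jo}. Neshveyev and Tuset~\cite{NT} used it to classify tensor autoequivalences when $q$ is not a root of unity, and autoequivalences at roots of unity are studied in~\cite{DEN}. Our treatment of the smallest roots of unity is guided by Lentner's description of the small quantum groups arising there~\cite{Le}, and by the analogy with Chevalley algebras in characteristics $2$ and $3$~\cite{St}.

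Section~\ref{s2} contains the reduction to linear algebra. In Section~\ref{s3} we state the main theorem and prove it away from a short list of roots of unity, which already gives the conjecture. That list is treated in Section~\ref{s4}, and the integral form in Section~\ref{s5}.

\section{The strategy}\label{s2}

In this section $k$ is an algebraically closed field and $q\in k^\times$ is arbitrary. Let $\Phi$ be the root system of $\g$, with simple roots $\alpha_i$ numbered as in Bourbaki, highest root $\theta$, Weyl group $W$, root lattice $Q$ and positive cone $Q_+=\sum_i\Z_{\ge0}\alpha_i$. Short roots satisfy $(\alpha,\alpha)=2$. Put $q_\alpha=q^{(\alpha,\alpha)/2}$ and $q_i=q_{\alpha_i}$, and let $[n]_\alpha$, $[n]_i$ be the corresponding quantum integers. Let $\TT$ be the torus with character lattice $Q$. For $\mu\in Q$, let $K_\mu\in\TT$ be the point $\lambda\mapsto q^{(\lambda,\mu)}$.

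Let $U$ be the specialization of Lusztig's divided power form, with
$$
\Delta E_i=E_i\otimes1+K_{\alpha_i}\otimes E_i,\qquad \Delta F_i=F_i\otimes K_{\alpha_i}^{-1}+1\otimes F_i.
$$
By a \emph{module} we mean a finite dimensional $U$-module $M$ of type $1$ whose set of weights $\wt M$ lies in $Q$. The matrix coefficients of modules span $\OO=\OO_q(G)$, the specialization of Lusztig's form~\cite{L2}. Those of $U\rtimes\Gamma$-modules span $\OO_q(G\rtimes\Gamma)=\OO\otimes k^\Gamma$.

The universal $R$-matrix is $\RR=\Theta D$, where $D$ acts on $M_\lambda\otimes M'_\mu$ by $q^{-(\lambda,\mu)}$ and
\begin{equation}\label{eq:theta}
\Theta=\prod_{\beta>0}\ \sum_{n\ge0}(-1)^nq_\beta^{-n(n-1)/2}(q_\beta-q_\beta^{-1})^n[n]_\beta!\,E_\beta^{(n)}\otimes F_\beta^{(n)},
\end{equation}
see \cite[Chapter 7 and 8.30]{Ja}. The order of the factors and the root vectors are defined by any reduced expression of the longest element $w_0\in W$. The operators $E_\beta,F_\beta$ are conjugates of some $E_i,F_i$ by a braid group operator which maps each $M_\lambda$ onto $M_{w\lambda}$, where $w\alpha_i=\beta$. We write $\Theta_\nu$ for the component of $\Theta$ in $U^+_\nu\otimes U^-_{-\nu}$. The other standard $R$-matrix $\RR_{21}^{-1}$ gives the same relations~\eqref{eq:rel}.

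For dominant $\lambda\in Q$, let $V(\lambda)$ be the Weyl module with highest weight vector $\xi_\lambda$, and $\bar V(\lambda)$ its simple quotient. Let $V^-(\lambda)\cong V(-w_0\lambda)$ be the Weyl module with lowest weight vector $\xi_{-\lambda}$. Besides their universal properties we use two facts from \cite[\S\S23.3, 27.1, 27.3, 31.2]{L1}.
\begin{itemize}
\item[(W1)] The vector $\xi_{-\mu}\otimes\xi_\lambda$ generates $V^-(\mu)\otimes V(\lambda)$. Every vector of weight $\nu$ in a module $M$ is, for some $\mu$, the image of $\xi_{-\mu}\otimes\xi_{\mu+\nu}$ under a morphism $V^-(\mu)\otimes V(\mu+\nu)\to M$.
\item[(W2)] A tensor product of Weyl modules is filtered by Weyl modules, with the classical multiplicities.
\end{itemize}

Put $V=V(\theta)$, with the action of $\Gamma$ that deforms its action on $\g$, see \cite[Section~3]{EN}. For now $L\colon V\otimes V\to V$ is any morphism of $U\rtimes\Gamma$-modules, and $H$ is defined by~\eqref{eq:rel}. By \cite[Proposition~3.6 and Remark~3.7]{EN}, which apply for every $q$, the first relation defines a Hopf algebra with $S(T)=T^{-1}$ and $S(T^{-1})=uTu^{-1}$, where $u$ is the Drinfeld element. The second relation generates a Hopf ideal. So $H$ is a Hopf algebra with bijective antipode. Let $\pi\colon H\to\OO$ be $\psi$ followed by restriction to $G$, and put $I=\ker\pi$.

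\begin{lemma}\label{lem:surj}
The map $\psi$ is surjective.
\end{lemma}

\begin{proof}
By (W2) and faithfulness of the adjoint representation of $G$, every $V(\lambda)$ is a subquotient of some $V^{\otimes n}$. Hence $\pi$ is surjective by (W1), and by translation the image of $\psi$ surjects onto each of the $|\Gamma|$ direct factors of $\OO\otimes k^\Gamma$. It remains to show that the image contains $k^\Gamma$. Take $\lambda$ with trivial stabilizer in $\Gamma$. By Clifford theory, some $V^{\otimes n}$ has a $U\rtimes\Gamma$-composition factor $M=\bigoplus_{\gamma\in\Gamma}\bar V(\gamma\lambda)$. The $U$-invariants of $M\otimes M^*$ form the regular representation of $\Gamma$.
\end{proof}

The map $\pi$ gives two commuting actions of $U$ on $H$,
$$
a\triangleright x=x_{(1)}\langle a,\pi(x_{(2)})\rangle,\qquad x\triangleleft a=\langle a,\pi(x_{(1)})\rangle x_{(2)}.
$$
Invariants and $\OO$-comodule structures will always refer to $\triangleright$. We also get a $Q\times Q$-grading of $H$, in which an entry of $T$ in a row of weight $\lambda$ and a column of weight $\nu$ has bidegree $(\lambda,\nu)$. We call $\lambda$, $\nu$ and $\lambda-\nu$ the \emph{left weight}, the \emph{right weight} and the \emph{weight} of an element of this bidegree.

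The first relation in~\eqref{eq:rel} says that the braiding of $V\otimes V$ is a morphism of $H$-comodules. This property passes to duals, tensor products, sums and subquotients, so it holds for all pairs of finite dimensional $H$-comodules. Writing $\RR=\sum a\otimes b$ and $\RR^{-1}=\sum a'\otimes b'$, we obtain
\begin{equation}\label{eq:comm0}
xy=\sum(b\triangleright y\triangleleft b')(a\triangleright x\triangleleft a')\qquad(x,y\in H),
\end{equation}
and likewise with $\RR_{21}^{-1}$ in place of $\RR$. For $x,y$ of bidegrees $(\lambda,\nu)$, $(\lambda',\nu')$ this reads
\begin{equation}\label{eq:comm}
xy=q^{(\lambda,\lambda')-(\nu,\nu')}yx+\sum_jy_jx_j.
\end{equation}
Here $x_j,y_j$ lie in the $U$-bimodules generated by $x,y$, and $x_j$ has bidegree $(\lambda-\beta_j,\nu+\beta'_j)$ with $\beta_j,\beta_j'\in Q_+$ not both zero. Applying this to the entries of $T^{\pm1}$, we see from \cite[Proposition~I.8.17]{BG} that $H$ is Noetherian, as was noted in~\cite{EN}.

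\begin{lemma}\label{lem:inv}
Let $J\subset H$ be an ideal stable under both actions, and let $y\in(H/J)^U$ be a nonzero element of left weight $\mu$. Then $K_\mu^2=1$, and $xy=q^{(\lambda,\mu)}yx$ for every $x$ of left weight $\lambda$.
\end{lemma}

\begin{proof}
By~\eqref{eq:comm0}, $TyT^{-1}=\sum a'\otimes(y\triangleleft b')$ in $\End(V)\otimes H/J$. This matrix is upper triangular with diagonal $K_\mu y$. Using $\RR_{21}^{-1}$, we find that it is also lower triangular with diagonal $K_\mu^{-1}y$. Thus $K_\mu^2=1$ and $TyT^{-1}=K_\mu y$, which is the asserted relation for the entries of $T^{\pm1}$.
\end{proof}

Call an additive map $Q\to\mathbb R$ \emph{dominant} if it is nonnegative on the simple roots, and \emph{strictly dominant} if it is positive on them. Given dominant $\tau$ and $\sigma$, assign to the bidegree $(\lambda,\nu)$ the \emph{degree} $\tau(\lambda)-\sigma(\nu)$. For a bigraded quotient algebra $B$ of $H$, let $B_{<0}$ be the span of the elements of negative degree. By~\eqref{eq:comm}, $BB_{<0}$ is a two-sided ideal. We want to show that it is not too large.

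Suppose that $B$ is also a quotient $\OO$-comodule of $H$, that it is injective as a comodule, and put $C=B^U$. The canonical map $B\otimes_CB\to B\otimes\OO$ is surjective because $\pi$ is. By Schneider's theorem \cite[Theorem~I]{Sc}, these conditions imply that $B$ is a faithfully flat $\OO$-Galois extension of $C$ and that every relative Hopf module is induced from its invariants. Consider the exact contravariant functor
$$
\FF(M)=\Hom_U(M,B)
$$
from modules to $C$-bimodules graded by the left weight. We have $\FF(M)\otimes_CB\cong\Hom_k(M,B)$, so $\FF(M)$ is flat, and nonzero if $M\ne0$. Applying $\Hom_U(M',-)$ gives the standard fact (cf.~\cite{Ul}) that multiplication in $B$ induces isomorphisms
\begin{equation}\label{eq:mon}
\FF(M)\otimes_C\FF(M')\cong\FF(M\otimes M').
\end{equation}
In particular $\FF$ preserves duals, and $\FF(M)$ is finitely generated and projective on both sides.

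\begin{proposition}\label{prop:fix}
In this setting assume that either $C=k$ and $z=1$, or $C=k\oplus kz$ with $z$ homogeneous and $z^2=0$. Suppose that $d=\deg z\ge0$. Suppose also that for every module $M\ne0$ the values of $\tau$ on the left weights of $\FF(M)$ lie in the interval
$$
[\,\min\sigma(\wt M),\ \max\sigma(\wt M)+d\,],
$$
and that the upper endpoint is attained on $\FF(M)z$. Then $z\notin BB_{<0}$.
\end{proposition}

\begin{proof}
Identify $P_\lambda=\FF(V(\lambda))$ with the space of highest weight vectors of right weight $\lambda$ in $B$, and $P^-_\mu=\FF(V^-(\mu))$ with the space of lowest weight vectors of right weight $-\mu$. Then $P=\bigoplus P_\lambda$ and $P^-=\bigoplus P^-_\mu$ are subalgebras containing $C$. By (W1) and~\eqref{eq:mon}, we have $B=P^-P$, and each multiplication map $P^-_\mu\otimes_CP_\lambda\to B$ is injective. The pairing
\begin{equation}\label{eq:pair}
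V^-(\mu)\otimes V(\mu)\to\bar V(\mu)^*\otimes\bar V(\mu)\to k
\end{equation}
shows that $1\in P^-_\mu P_\mu$ for every $\mu$.

By assumption, $P^-$ lies in degrees $\ge0$ and $P$ lies in degrees $\le d$. Hence $B_{<0}\subset P^-P_{<0}$, and $BB_{<0}\subset P^-\p$, where the left ideal $\p=PP_{<0}$ of $P$ lies in degrees $<d$. Put $\p_\mu=\p\cap P_\mu$. Inserting $1\in P^-_\nu P_\nu$ in the middle gives $P^-_\mu\p_\mu\subset P^-_{\mu+\nu}\p_{\mu+\nu}$. So if $z\in BB_{<0}$, then $z\in P^-_\mu\p_\mu$ for a single $\mu$.

Since $C$ is local, all values of $\FF$ are free on either side. By~\eqref{eq:pair} and duality we can write $1=\sum_jf_jp_j$, where the $f_j$ form a right $C$-basis of $\FF(\bar V(\mu)^*)\subset P^-_\mu$ and the $p_j$ generate $\FF(\bar V(\mu))\subset P_\mu$ as a left $C$-module. By exactness of $\FF$, the $f_j$ are part of a basis of $P^-_\mu$. Comparing coefficients in $z=\sum_jf_j(p_jz)$, we get $p_jz\in\p$ for all $j$. Thus $\FF(\bar V(\mu))z\subset\p$. But the left side contains a nonzero element of degree $d$, a contradiction.
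\end{proof}

\begin{lemma}\label{lem:borel}
Let $\tau=\sigma$ be strictly dominant and put $\OO_+=\OO/\OO\OO_{<0}$. Then the weights of $\OO_+$ lie in $Q_+$, and its component of weight $0$ is $k[Q]=\OO(\TT)$. If $x\in\OO_+$ is homogeneous and $\langle E_i,x\rangle\ne0$, then the component of weight $j\alpha_i$ is a free right $k[Q]$-module with basis $x^j$.
\end{lemma}

\begin{proof}
Use the notation of the previous proof for $B=\OO$. The component of right weight $\nu$ is the directed union of the spaces $P^-_\mu P_{\mu+\nu}$. Modulo $\OO_{<0}$, the space $P_{\mu+\nu}$ is spanned by one element, of weight $0$. Since $V^-(\mu)=U^+\xi_{-\mu}$, the component of $\OO_+$ of bidegree $(\nu+\beta,\nu)$ therefore has dimension at most $\dim U^+_\beta$. On the other hand, $\OO_+$ maps onto $k[Q]$ and pairs with $U^{\ge0}$. Finally, $\langle E_i^{(j)},x^j\rangle$ equals $\langle E_i,x\rangle^j$ times a power of $q$, so $x^j\ne0$.
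\end{proof}

Two objects measure the difference between $H$ and $\OO_q(G\rtimes\Gamma)$. The first is the group scheme
$$
\Sg=\{g\in GL(V): g\text{ preserves each weight space},\ [g\otimes g,R]=0,\ L(g\otimes g)=gL\}\supset\TT.
$$
The quotient of $H$ by the ideal generated by all elements of nonzero weight is commutative by~\eqref{eq:comm}, so it is $\OO(\Sg)$. The second is the conormal space
$$
N=(I/I^2)^U.
$$
By the fundamental theorem on Hopf modules, $I/I^2=N\otimes\OO$. The action $\triangleleft$ on $N$ is locally finite, so the set of weights of $N$ is $W$-invariant. Call $\mu\in Q$ \emph{mixed} if $\mu\notin Q_+\cup(-Q_+)$.

\begin{proposition}\label{prop:tangent}
Let $\mu$ be a weight of $N$. Then $K_\mu^2=1$, and the following hold.
\begin{itemize}
\item[(a)] If $\Sg=\TT$, then $\mu\ne0$.
\item[(b)] If $\mu$ is mixed, or $\mu=m\alpha_i$ with $m\ge2$, then there is a nonzero $X\in\End(V)$ of weight $\mu$ such that
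\begin{equation}\label{eq:X}
[\Theta,\,X\otimes K_\mu+1\otimes X]=0\quad\text{on }V\otimes V.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lem:inv}. Write $N=kz\oplus N'$ with $z$ of weight $\mu$ and $N'$ graded. By the same lemma, $N'\otimes\OO$ is an ideal of $H/I^2$. The quotient $B$ fits into an exact sequence
$$
0\to z\OO\to B\to\OO\to0,\qquad z\OO\cong\OO.
$$
Thus $B$ is an injective comodule and $C=k\oplus kz$. The left weights of $\FF(M)/\FF(M)z$ and of $\FF(M)z$ are $\wt M$ and $\mu+\wt M$, respectively.

Whenever $\mu$ is mixed or lies in $Q_+$, we can choose a strictly dominant $\tau=\sigma$ with $\tau(\mu)\ge0$. For mixed $\mu$ we choose it with $\tau(\mu)=0$. Proposition~\ref{prop:fix} gives
\begin{equation}\label{eq:z}
z\ne0\ \text{ in }\ B'=B/BB_{<0},\qquad B'/zB'=\OO_+.
\end{equation}
The ideal $zB'$ is a quotient of $\OO_+$ with the weights shifted by $\mu$. Write $B'[\beta]$ for the component of $B'$ of weight $\beta$.

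(a) Suppose $\mu=0$. The weights of $B'$ lie in $Q_+$, so $B'[0]$ is a quotient algebra of $B'$. We get surjections $\OO(\Sg)\to B'[0]\to\OO(\TT)$, and the second one kills $z$. Hence $\Sg\ne\TT$.

(b) In both cases $B'[0]=k[Q]$, and $zk[Q]$ is free of rank one. Let $\varepsilon$ denote the counit. We define a functional $\partial$ on $B'$, supported on $B'[\mu]$, such that
\begin{equation}\label{eq:der}
\partial(z)=1,\qquad\partial(yy')=\partial(y)\varepsilon(y')+K_\mu(y)\partial(y').
\end{equation}

If $\mu$ is mixed, then $B'[\mu]=zk[Q]$, and we put $\partial(zb)=\varepsilon(b)$. All degrees in $B'$ are nonnegative, and the only weights of degree zero are $0$ and $\mu$. So \eqref{eq:der} needs checking only when one factor has weight $0$, and there it follows from Lemma~\ref{lem:inv}.

If $\mu=m\alpha_i$, then Lemma~\ref{lem:borel} gives $B'[j\alpha_i]=x^jk[Q]$ for $j<m$ and $B'[\mu]=x^mk[Q]\oplus zk[Q]$. Put $\partial(x^mb'+zb)=\varepsilon(b)$. As $m\ge2$, we have $k[Q]x\subset xk[Q]$. Hence $x^mk[Q]$ is a $k[Q]$-bimodule, and it contains $B'[j\alpha_i]B'[(m-j)\alpha_i]$ for $0<j<m$. Again \eqref{eq:der} follows.

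The operator $X=\partial(T)$ has weight $\mu$. It is nonzero, since otherwise \eqref{eq:der} gives $\partial(T^{-1})=0$ and then $\partial=0$. Applying $\partial$ to $RT_1T_2=T_2T_1R$ yields
$$
R(X\otimes1+K_\mu\otimes X)=(X\otimes K_\mu+1\otimes X)R.
$$
Because $K_\mu^2=1$, the same identity holds with $D$ in place of $R$. This proves~\eqref{eq:X}.
\end{proof}

\begin{theorem}\label{thm:crit}
If $\Sg=\TT$ and $N=0$, then $\psi$ is an isomorphism.
\end{theorem}

\begin{proof}
\emph{Step 1: $\OO$ is a direct factor of $H$.} We have $I=I^2$. Since $H$ is Noetherian, $I=HY$ for a finite dimensional $U$-subbimodule $Y$. Choose a homogeneous basis $y_1,\dots,y_s$ of $Y$, ordered by increasing height of the weight, and put $I_j=Hy_1+\dots+Hy_j$. By~\eqref{eq:comm}, each $I_j$ is a two-sided ideal and $II_j\subset y_jI+I_{j-1}$.

Suppose that $Ib\subset I_j$ for some $b\in1+I$, as is the case for $j=s$. Then $y_jb\in I^2b\subset y_jI+I_{j-1}$. So $y_jb'\in I_{j-1}$ for some $b'\in1+I$, and $Ibb'\subset I_{j-1}$. By descending induction, $Ib=0$ for some $b\in1+I$.

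The right annihilator $I'$ of $I$ thus satisfies $I+I'=H$. Like $I$, it is stable under both actions of $U$, so $I'I\subset II'=0$ by~\eqref{eq:comm0}. Hence $H=I\oplus I'$. We get a comodule map $\iota=(\pi|_{I'})^{-1}\colon\OO\to H$ and an invariant central idempotent $e=\iota(1)$ with $I=H(1-e)$.

\smallskip
\emph{Step 2: the other components are Galois objects.} Put $Z=H^U$. Then $\Delta Z\subset H\otimes Z$, and $ye=\varepsilon(y)e$ for $y\in Z$. Write $\Delta e=\sum_ja_j\otimes e_j$ with the $a_j$ linearly independent, and let $Z'\subset Z$ be the span of the $e_j$. For $y\in Z$ we have
$$
(1\otimes y)\Delta e=(S(y_{(1)})\otimes1)\Delta(y_{(2)}e)=(S(y)\otimes1)\Delta e.
$$
So $Z'$ is a left ideal of $Z$. It is faithful, because $\sum_je_jS^{-1}(a_j)=1$. Therefore $Z$ is finite dimensional.

By Lemma~\ref{lem:inv}, elements of $Z$ of weight zero are central, and those of nonzero weight are normal. The latter are also nilpotent. Hence $Z$ is a product of local algebras, and its maximal ideals are graded and of codimension one. Every proper left ideal of such an algebra has a nonzero left annihilator, so $Z'=Z$.

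Each $e_j$ is the value at $1$ of a comodule map $(\phi\otimes\mathrm{id})\Delta\iota\colon\OO\to H$ with $\phi\in H^*$. As $1\in Z'$, there is a unital comodule map $\OO\to H$. By Doi's theorem~\cite{Do}, the existence of such a map implies that all relative $(H,\OO)$-Hopf modules are injective comodules.

The kernel of $\psi$ is the intersection of the left translates of $I$ by $\Gamma$. It is therefore generated by a central idempotent $f\in Z$. Assume that $f\ne0$. Choose a maximal ideal $\m\subset Z$ containing $1-f$ and put $B=H/\m H$. This algebra is nonzero, since $\m$ has a nonzero annihilator. Both $B$ and $\m H$ are injective comodules, so $B^U=Z/\m=k$, and the functor $\FF$ is exact and monoidal. We will construct a character of $B$ that factors through $\psi$. This is a contradiction, since $f=1$ in $B$.

\smallskip
\emph{Step 3: the choice of $\sigma$.} Fix an injective, strictly dominant $\tau$. For $M\ne0$ let $t(M)$ be the maximum of $\tau$ on the left weights of $\FF(M)$. By exactness, $t(M)$ is the maximum of $t$ over the composition factors of $M$. By~\eqref{eq:mon}, $t(M\otimes M')=t(M)+t(M')$. If $\lambda$ is sufficiently dominant, then $M\otimes V(\lambda)$ has the same character as $\bigoplus_\nu V(\lambda+\nu)^{\oplus\dim M_\nu}$. Hence
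\begin{equation}\label{eq:t}
t(M)=\max_{\nu\in\wt M}t(V(\lambda+\nu))-t(V(\lambda)).
\end{equation}
In particular, $t(M)$ depends only on the set $\wt M$.

The modules $V(\lambda)\otimes V(\mu)$ and $V(\lambda+\mu)$ have the same set of weights. So $\lambda\mapsto t(V(\lambda))$ is additive and extends to an additive map $\sigma\colon Q\to\mathbb R$. Now \eqref{eq:t} says that $t(M)=\max\sigma(\wt M)$. Taking $M=V(\lambda)$ with $\lambda$ regular shows that $\sigma$ is dominant. By duality, the minimum of $\tau$ on the left weights of $\FF(M)$ is $-t(M^*)=\min\sigma(\wt M)$.

\smallskip
\emph{Step 4: the character.} By Proposition~\ref{prop:fix}, $B/BB_{<0}\ne0$. Its component $\bar B$ of degree zero is a nonzero quotient algebra of $B$. Over $\bar B$ the matrix $T$ splits into invertible blocks indexed by $c\in\mathbb R$, with rows $\{\tau=c\}$ and columns $\{\sigma=c\}$. Since $\bar B$ is Noetherian, these blocks are square. Thus $\sigma$ and $\tau$ take the same values, with the same multiplicities, on the weights of $V$.

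It follows that $\gamma=\tau^{-1}\sigma$ is an automorphism of $Q$ preserving the set of positive roots, that is, $\gamma\in\Gamma$. The algebra $\bar B$ is concentrated in the bidegrees $(\gamma\nu,\nu)$, so it is commutative by~\eqref{eq:comm}. Being finitely generated, it has a character $\chi$. Then $\gamma^{-1}\chi(T)\in\Sg(k)=\TT(k)$. So $\chi$ is evaluation at a point of $\TT\rtimes\Gamma$, and it factors through $\psi$. Hence $\psi$ is injective, and Lemma~\ref{lem:surj} finishes the proof.
\end{proof}

\section{The main theorem}\label{s3}

We recall the quantum Lie bracket from \cite[Section~3]{EN}. Over $\Q[q,q^{-1}]$, with $q$ an indeterminate, the $\Gamma$-equivariant morphisms $V\otimes V\to V$ of integral forms make up a free module of rank one. The bracket is a generator of this module that becomes the Lie bracket at $q=1$. Being a generator, it has a nonzero specialization at every $q\in\C^\times$.

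\begin{theorem}\label{thm:main}
Let $k=\C$ and $q\in\C^\times$, and let $L$ be the quantum Lie bracket. Then $\psi\colon H\to\OO_q(G\rtimes\Gamma)$ is an isomorphism, unless $q^2=-1$ and $\g$ has type
\begin{equation}\label{eq:list}
B_n\ \ (n\ge2),\qquad C_n\ \ (n\text{ even}),\qquad\text{or}\qquad G_2.
\end{equation}
In these cases $\psi$ is surjective but not injective.
\end{theorem}

Call $q$ \emph{regular} if $q_i^2\ne1$ for all $i$ and, in types $A_1$ and $G_2$, also $q^2\ne-1$. Any $q$ with $q^4\ne1$ and $q^6\ne1$ is regular. In this section we prove the following part of the theorem, which includes the conjecture of~\cite{EN} and holds in any characteristic.

\begin{theorem}\label{thm:reg}
Let $k$ be an algebraically closed field, $q\in k^\times$ be regular, and $L\colon V\otimes V\to V$ be a nonzero morphism of $U\rtimes\Gamma$-modules. Then $\psi$ is an isomorphism.
\end{theorem}

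We use the canonical basis of $V$, consisting of vectors $v_\alpha$, $\alpha\in\Phi$, and $h_i\in V_0$. By \cite[Theorem~0.6]{L3},
\begin{equation}\label{eq:V}
E_iv_\alpha=[p+1]_i\,v_{\alpha+\alpha_i}\ \ (\alpha+\alpha_i\in\Phi),\qquad E_iv_{-\alpha_i}=h_i,\qquad E_ih_j=[\,|\langle\alpha_i,\alpha_j^\vee\rangle|\,]_j\,v_{\alpha_i},
\end{equation}
where $p$ is the largest integer with $\alpha-p\alpha_i\in\Phi$. The formulas for $F_i$ are obtained by replacing $\alpha_i$ with $-\alpha_i$.

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Since $q$ is regular, all the numbers $[p+1]_i$ in~\eqref{eq:V} are nonzero. So is the coefficient in $E_ih_j$ when $j$ is adjacent to $i$, or when $j=i$ and the rank is one. Hence $V$ is generated by $v_\theta$ under the operators $F_i$, and by $v_{-\theta}$ under the operators $E_i$, without the use of divided powers. Moreover, $\Theta_{\alpha_i}$ is a nonzero multiple of $E_i\otimes F_i$.

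Let $g$ be a point of $\Sg$ over a commutative $k$-algebra. Then $g\otimes g$ commutes with $E_i\otimes F_i$, so $gF_ig^{-1}=c_iF_i$ for some units $c_i$. After multiplying $g$ by a point of $\TT$ we may assume that all $c_i=1$. Then $g$ is a scalar, and $L\ne0$ forces $g=1$. Thus $\Sg=\TT$.

Suppose that $N\ne0$. By Proposition~\ref{prop:tangent}(a) its weights are nonzero. Every nonzero $W$-orbit in $Q$ contains a mixed element or a positive multiple of a simple root. Indeed, if it has no mixed element, then it contains some $\mu\in Q_+$ with $s_i\mu\in-Q_+$, and this forces $\mu\in\Z\alpha_i$. Choose a weight $\mu$ of $N$ of one of these two kinds. It is not a simple root, since $K_{\alpha_i}^2\ne1$ for regular $q$. So Proposition~\ref{prop:tangent}(b) provides $X\ne0$.

In~\eqref{eq:X}, take the component whose first leg has weight $\alpha_i$, and then the component whose second leg has weight $-\alpha_i$:
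\begin{gather}
[\Theta_{\alpha_i-\mu},X\otimes K_\mu]+[\Theta_{\alpha_i},1\otimes X]=0,\label{eq:XF}\\
[\Theta_{\alpha_i},X\otimes K_\mu]+[\Theta_{\alpha_i+\mu},1\otimes X]=0.\label{eq:XE}
\end{gather}
Write $\mu=\mu_+-\mu_-$, where $\mu_\pm\in Q_+$ have disjoint supports. As $\mu_+\ne0$, we have $Xv_\theta=0$.

If $\mu_+$ has height at least $2$, then $\Theta_{\alpha_i-\mu}=0$ for all $i$. By~\eqref{eq:XF}, $X$ commutes with every $F_i$, so $X=0$. If $\mu_-$ has height at least $2$, then $Xv_{-\theta}=0$, and by~\eqref{eq:XE} $X$ commutes with every $E_i$ up to sign. Again $X=0$.

There remains $\mu=\alpha_j-\alpha_l$ with $j\ne l$. Now \eqref{eq:XF} gives $[F_i,X]=0$ for $i\ne j$, and $[F_j,X]=cF_lK_\mu$ for some $c\in k$. On $v_{\alpha_l}$ the left side of the last identity gives a multiple of $h_j$, and the right side gives $\pm ch_l$. So $c=0$, and once more $X=0$.

This contradiction shows that $N=0$, and Theorem~\ref{thm:crit} applies.
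\end{proof}

\section{Extension to the remaining roots of unity}\label{s4}

Now let $k=\C$ and let $L$ be the quantum Lie bracket. The values of $q$ that are not regular are the exceptions of Theorem~\ref{thm:main} and the following:
\begin{itemize}
\item[(i)] $q^2=1$, in any type;
\item[(ii)] $q^2=-1$ in types $F_4$ and $C_n$ with $n\ge3$ odd, and $q^2$ of order $3$ in type $G_2$;
\item[(iii)] $q^2=-1$ in type $A_1$.
\end{itemize}

By (W1), the image of $L$ is generated by the nonzero vector
$$
h=L(v_{-\theta}\otimes v_\theta)\in V_0.
$$
For $v=\sum_jc_jh_j$ define $\phi_i(v)$ by $E_iv=\phi_i(v)v_{\alpha_i}$, or equivalently by $F_iv=\phi_i(v)v_{-\alpha_i}$. When $q^2=-1$ and the type is $B_n$, $C_n$ or $F_4$, formula~\eqref{eq:V} gives
\begin{equation}\label{eq:phi}
\phi_i(v)=\sum_{j\sim i}c_j\quad(\alpha_i\text{ short}),\qquad
\phi_i(v)=-2c_i+\sum_{j\sim i,\ \alpha_j\text{ long}}c_j\quad(\alpha_i\text{ long}),
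\end{equation}
where $\sim$ denotes adjacency in the Dynkin diagram.

\begin{lemma}\label{lem:S}
In cases \textup{(i)--(iii)} we have $\Sg=\TT$.
\end{lemma}

\begin{proof}
Group schemes over $\C$ are reduced, so it is enough to consider $g\in\Sg(\C)$. Write $gv_\alpha=g_\alpha v_\alpha$.

(i) Choose a bicharacter $\kappa\colon Q\times Q\to\{\pm1\}$ with $\kappa(\lambda,\mu)\kappa(\mu,\lambda)=q^{(\lambda,\mu)}$, which is possible because $Q$ is an even lattice. For $v\in V_\lambda$ and $w\in V_\mu$ put
$$
E_i'v=\kappa(\alpha_i,\lambda)E_iv,\qquad F_i'v=q_i\,\kappa(\lambda+\alpha_i,\alpha_i)F_iv,\qquad L'(v\otimes w)=\kappa(\lambda,\mu)L(v\otimes w).
$$
Substitution shows that $[E_i',F_j']v=\delta_{ij}\langle\lambda,\alpha_i^\vee\rangle v$ and that $E_i',F_i'$ are derivations of $L'$. The Serre relations are automatic in finite dimension. So $V$ becomes the adjoint $\g$-module, and $L'$ is a nonzero invariant product on it, preserved by $g$. Such a product is a multiple of the bracket or, in type $A_n$ with $n\ge2$, the traceless part of $axy+byx$ (see the proof of \cite[Lemma~3.2]{EN}).

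In rank one, $g$ is thus an automorphism of $\mathfrak{sl}_2$ preserving the root spaces, so $g\in\TT$. In higher rank, whenever $\alpha+\beta\in\Phi$, the map $L'$ is nonzero on $v_\alpha\otimes v_\beta$ or on $v_\beta\otimes v_\alpha$. Hence $g_\alpha g_\beta=g_{\alpha+\beta}$. After multiplying $g$ by a point of $\TT$ we may assume that all $g_{\alpha_i}=1$, and then all $g_\alpha=1$. The span of the vectors $L'(v_{-\alpha}\otimes v_\alpha)$ is nonzero and $W$-invariant, so it is $V_0$. Therefore $g=1$.

(ii) Here $q_\beta^2=1$ for long $\beta$, so only short roots contribute to~\eqref{eq:theta}. They form an irreducible root system of full rank, of type $D_4$, $D_n$ or $A_2$. Its base $\Pi$ consists of the short $\alpha_i$ and of one root $\beta_j$ for each long $\alpha_j$, namely the sum of the simple roots along the path from $\alpha_j$ to the nearest short simple root. For $\beta\in\Pi$ the component $\Theta_\beta$ is a nonzero multiple of $E_\beta\otimes F_\beta$, whichever reduced expression is used. After multiplying $g$ by a point of $\TT$, we may assume that it commutes with $E_\beta$ and $F_\beta$ for all $\beta\in\Pi$.

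Conjugating~\eqref{eq:V} by braid group operators, we see that $E_\beta v_\alpha\ne0$ whenever $\alpha+\beta$ is a short root, and similarly for $F_\beta$. Hence $g_\alpha$ is constant on the positive short roots and on the negative short roots. The two constants agree, because $F_jF_iv_{\alpha_i}\ne0$ for adjacent short $\alpha_i,\alpha_j$ in types $C_n$ and $F_4$, and $F_1^2v_{\alpha_1}\ne0$ in type $G_2$. Call their common value $c$. For a long root $\alpha$ there is $\beta\in\pm\Pi$ with $(\alpha,\beta)<0$. Then $\alpha+\beta$ is a short root, so $g_\alpha=c$ as well.

It follows that any $v\in(g-c)V_0$ is killed by $E_\beta$ for all $\beta\in\Pi$. For a suitable reduced expression, $E_{\beta_j}$ is the iterated $q$-commutator of the generators $E_j,\dots,E_i$ along the path. If all of them except $E_j$ kill $v$, then $E_{\beta_j}v$ is a nonzero multiple of $E_i\cdots E_jv=\phi_j(v)v_{\beta_j}$. By induction on the length of the path, $\phi_j(v)=0$ for all $j$.

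The forms $\phi_j$ are linearly independent. For $F_4$ and for $C_n$ with $n$ odd this is immediate from~\eqref{eq:phi}. For $G_2$ we have $\phi_1=\pm c_1+c_2$ and $\phi_2=\pm2c_2$. So $v=0$ and $g=c$. Finally $c=1$, since $L\ne0$.

(iii) Here $h$ spans $V_0$. If $g$ acts on $V_0$ by $g_0$, then invariance of $L$ gives $g_0=g_{-\theta}g_\theta$. Since $\Theta_\theta(v_{-\theta}\otimes v_\theta)$ is a nonzero multiple of $h\otimes h$, also $g_0^2=g_{-\theta}g_\theta$. Hence $g_0=1$ and $g\in\TT$.
\end{proof}

\begin{lemma}\label{lem:N}
In cases \textup{(i)--(iii)} we have $N=0$.
\end{lemma}

\begin{proof}
Let $\ell_\alpha$ be the order of $q_\alpha^2$. Every weight $\mu$ of $N$ satisfies $K_\mu^2=1$, so $\ell_\alpha$ divides $\langle\mu,\alpha^\vee\rangle$. In rank one, the simple module with highest weight $\ell_\alpha n$ has weights $\ell_\alpha(n-2j)$, $0\le j\le n$. Together with $W$-invariance, this shows that if $\langle\mu,\alpha^\vee\rangle\ge2\ell_\alpha$, then the shorter vector $\mu-\ell_\alpha\alpha$ is again a weight of $N$. So if $N\ne0$, a shortest weight $\mu$ satisfies
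$$
\langle\mu,\alpha^\vee\rangle\in\{0,\pm\ell_\alpha\}\quad\text{for all }\alpha\in\Phi.
$$
Also $\mu\ne0$, by Lemma~\ref{lem:S} and Proposition~\ref{prop:tangent}(a).

In case (i) this makes $\mu$ minuscule, which is impossible for $\mu\in Q$. In case (ii) it makes $\mu/\ell$ a minuscule coweight, where $\ell$ is the order of $q^2$. There are no such coweights for $F_4$ and $G_2$. For $C_n$ we get $\mu=(\pm1,\dots,\pm1)$ in the standard coordinates, and this is not in $Q$ because $n$ is odd.

In case (iii) we may take $\mu=\theta$. Consider the algebra $B'$ of~\eqref{eq:z}, and label the entries $t_{\lambda,\nu}$ of $T$ by weights. We have $B'[0]=\C[a^{\pm1}]$ with $a=t_{\theta,\theta}$, and $B'[\theta]$ is generated as a $B'[0]$-bimodule by $t_{\theta,0}$ and $t_{0,-\theta}$. Since $[2]=0$, the line $V_0$ is a submodule, so it is the image of $L$. The second relation in~\eqref{eq:rel} then gives $t_{\theta,0}=0$. By~\eqref{eq:comm}, $a$ commutes with $t_{0,-\theta}$ in $B'$ up to a nonzero scalar. So the component of bidegree $(\theta,0)$ is spanned by $t_{0,-\theta}\,a$. This element pairs nontrivially with $E_1$, so the component embeds into $\OO_+$. But it contains $z$, which contradicts~\eqref{eq:z}.
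\end{proof}

By Theorem~\ref{thm:crit}, $\psi$ is an isomorphism in cases (i)--(iii). The next proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}
If $q^2=-1$ and $\g$ has one of the types~\eqref{eq:list}, then $\psi$ is not injective.
\end{proposition}

\begin{proof}
In these types $\Gamma=1$. If $\psi$ were an isomorphism, Lemma~\ref{lem:borel} would give $\OO(\Sg)=\OO(\TT)$. So it suffices to find points of $\Sg$ outside $\TT$.

\emph{Types $B_n$ and $C_n$.} We have $\phi_i(h)=0$ whenever $(\theta,\alpha_i)=0$, because then $E_i$ kills $v_{-\theta}\otimes v_\theta$. Write $h=\sum_jc_jh_j$ and use~\eqref{eq:phi}. In type $B_n$, which includes $C_2$, the equations for $i\ne2$ give $c_1=\dots=c_{n-1}=0$. In type $C_n$ with $n$ even, the equations for $i\ne1$ give $c_n=c_{n-2}=\dots=c_2=0$. In both cases the remaining equation $\phi_i(h)=0$ follows. So $h$ is $U$-invariant, and $L=b(\cdot,\cdot)h$ for an invariant form $b$. As there is no nonzero morphism $V\to\C$, we have $b(h,V)=b(V,h)=0$.

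Let $V_s$ be the span of the $v_\alpha$ and $h_i$ with $\alpha$ and $\alpha_i$ short. It is a submodule, by~\eqref{eq:V} and $[2]=0$, and it contains $h$. Choose a nonzero functional $\eta$ on $V$ that vanishes on $V_s$ and on all $v_\alpha$, and put $Xv=\eta(v)h$. For short $\beta$, the products of $X$ with $E_\beta$ and with $F_\beta$ vanish in either order. Only short roots contribute to~\eqref{eq:theta}, so $g=1+X$ satisfies $[g\otimes g,R]=0$. Moreover $L(g\otimes g)=L=gL$. Thus $g$ is a nontrivial unipotent element of $\Sg$.

\emph{Type $G_2$.} Realize $\Phi$ as the image in $\Z^3/\Z(1,1,1)$ of the twelve vectors $\pm e_i\pm e_j$, $i\ne j$. Let $\tilde\alpha$ be the vector lying over $\alpha$, and put $\tilde0=0$. This lifting is equivariant under $W=S_3\times\{\pm1\}$. If $\alpha,\beta,\alpha+\beta\in\Phi\cup\{0\}$, then $\tilde\alpha+\tilde\beta=\widetilde{\alpha+\beta}$ unless all three are short roots.

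Grade $V$ by $\Z^3$, placing $V_\alpha$ in degree $\tilde\alpha$. When $\alpha_i$, $\alpha$ and $\alpha+\alpha_i$ are all short, the coefficient in~\eqref{eq:V} is $[2]=0$. Hence $E_i,F_i$ are homogeneous of degrees $\pm\tilde\alpha_i$. By $W$-equivariance, $E_\beta,F_\beta$ are homogeneous of degrees $\pm\tilde\beta$. So $R$ preserves the grading.

Let $L''$ be the sum of the components of $L$ of nonzero degree. It commutes with $E_i$ and $F_i$, and its image is spanned by some of the vectors $v_\alpha$ with $\alpha$ short. But no nonzero subspace of this form is stable under all $E_i$ and $F_i$, because
$$
F_1v_{\alpha_1}=h_1,\qquad F_2v_{\alpha_1+\alpha_2}=v_{\alpha_1},\qquad E_1v_{2\alpha_1+\alpha_2}=-v_{3\alpha_1+\alpha_2},
$$
and similarly for the negative roots. So $L''=0$, and $L$ preserves the grading too. Therefore $\Sg$ contains a three-dimensional torus.
\end{proof}

\section{Extension to the integral form}\label{s5}

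Finally, let $q$ be an indeterminate. We show that the polynomial inverted in \cite[Theorem~4.1]{EN} can be taken to be $q^2+1$ in the types~\eqref{eq:list} and $1$ otherwise. By Theorem~\ref{thm:main} this is best possible.

\begin{theorem}
Put $A=\Q[q,q^{-1},(q^2+1)^{-1}]$ if $\g$ has one of the types~\eqref{eq:list}, and $A=\Q[q,q^{-1}]$ otherwise. Then Lusztig's form $\OO^A_q(G\rtimes\Gamma)$ is the $A$-algebra generated by the entries of $T$ and $T^{-1}$ with defining relations~\eqref{eq:rel}.
\end{theorem}

\begin{proof}
Let $H_A$ be the algebra with this presentation, and $\psi_A\colon H_A\to\OO^A_q(G\rtimes\Gamma)$ the natural map. By Theorem~\ref{thm:main}, $\psi_A$ becomes bijective over $\Q(q)$ and modulo each irreducible $p\in A$, since all these fields embed into $\C$. In particular, its kernel and cokernel are torsion $A$-modules.

Suppose that $\psi_A(x)=py$. Injectivity modulo $p$ gives $x=px'$, and then $y=\psi_A(x')$, because the target is a free $A$-module. Thus the cokernel is torsion free, and hence zero. Taking $y=0$ shows that the kernel is divisible. It is also a finitely generated ideal, as shown in the proof of \cite[Theorem~4.1]{EN}, so a single nonzero element of $A$ annihilates it. Hence it is zero.
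\end{proof}

\end{document}
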